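\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\rmZ}{\mathrm{Z}}
\newcommand{\test}{\mathrm{C}_{\mathrm c}^{\infty}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sun}{\odot}
\newcommand{\argument}{\mathord{\,\cdot\,}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\tn}{\tau_{\mathrm{null}}}
\newcommand{\tob}{\tau_{\mathrm{obs}}}
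\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Rg}{Rg}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lin}{span}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Controllability and observability on Banach spaces]{Duality of controllability and observability on arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when controllability of a linear system with an admissible control operator is equivalent to observability of its sun-dual, for continuous or $L^p$ inputs and arbitrary state spaces. For exact controllability this is always so, up to an arbitrarily small loss of time for $L^1$ inputs. This solves a problem of Arora and Schwenninger. For null controllability the answer depends on the input space. The minimal times of control and observation agree for all systems if and only if this space is reflexive. They are simultaneously finite for all systems if and only if it is quasi-reflexive, and they always vanish together.
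\end{abstract}

\maketitle

\section{Introduction}

This article concerns linear time-invariant systems
\[
  \dot x(t)=Ax(t)+Bu(t),\qquad y(t)=Cx(t),\qquad x(0)=x_0,
\]
where $A$ generates a $C_0$-semigroup $(T(t))_{t\ge0}$ on a Banach space $X$. Inputs and outputs take values in Banach spaces $U$ and $Y$. To include boundary control and observation, we allow $B\in\calL(U,X_{-1})$ and $C\in\calL(X_1,Y)$, where $X_{-1}$ is the extrapolation space and $X_1=\dom(A)$.

Let $\rmZ$ stand for $\rmC$ (continuous functions) or for $L^p$ with $p\in[1,\infty]$. We put $p=\infty$ if $\rmZ=\rmC$, and $q$ is always the conjugate exponent. The operator $B$ is \emph{$\rmZ$-admissible} if
\[
  \Phi_\tau u:=\int_0^\tau T_{-1}(\tau-s)Bu(s)\dx s
\]
defines a bounded operator from $\rmZ([0,\tau],U)$ to $X$ for all $\tau>0$. The system $(A,B)$ is then called \emph{exactly controllable} in time $\tau$ if $\Rg\Phi_\tau=X$, and \emph{null controllable} in time $\tau$ if $\Rg T(\tau)\subseteq\Rg\Phi_\tau$.

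Controllability is usually established through an inequality for the dual system. The dual semigroup need not be strongly continuous, so we pass to its restriction $(T^\sun(t))_{t\ge0}$ to the space of strong continuity $X^\sun\subseteq X'$. For $x^\sun\in\dom(A^\sun)$, the output $\Psi x^\sun:=B'T^\sun(\argument)x^\sun$ is a continuous $U'$-valued function. Consider the inequality
\begin{equation}\label{eq:obs}
  \norm{T^\sun(\sigma)x^\sun}\le\kappa\norm{\Psi x^\sun}_{L^q([0,\tau],U')}
  \qquad(x^\sun\in\dom(A^\sun)).
\end{equation}
The sun-dual system is \emph{exactly observable} in time $\tau$ if this holds for some $\kappa$ with $\sigma=0$, and \emph{final state observable} in time $\tau$ if it holds with $\sigma=\tau$. We write $\tn$ and $\tob$ for the infima of the times of null controllability and of final state observability, with $\inf\emptyset=\infty$.

The duality between these notions goes back, in infinite dimensions, to Douglas \cite{Douglas} and Dolecki and Russell \cite{DR}. For null controllability, the classical argument uses weak compactness of bounded sets of inputs. It covers reflexive $U$ and $L^p$ inputs with $1<p\le\infty$; see \cite{Carja,Vieru,GST}. Outside this range, observability of the full dual system is known to give only approximate null controllability with bounded cost \cite{Carja,KS}. For instance, this is the conclusion reached in \cite{BGST} for parabolic equations on $L^1(\bbR^n)$. For the same reason, Olive \cite{Olive} avoids observability inequalities when treating a population model on $L^1$. Controllability on sun-reflexive spaces was studied by Heijmans \cite{Heijmans}.

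Arora and Schwenninger \cite{AS} extended Weiss's duality for admissible operators \cite{Weiss} to sun-dual semigroups. The zero-class question that motivated them has since been settled in \cite{APS}. In \cite[Section~6.2]{AS} they ask for the corresponding duality of controllability and observability when $X^\sun\ne X'$ and the space of input functions is not reflexive. They leave it open even for exact controllability.

We answer this question for exact and for null controllability. Exact controllability is dual to \eqref{eq:obs} on all Banach spaces (Theorem~\ref{thm:exact}). Our main result, Theorem~\ref{thm:null}, shows that the duality for null controllability is governed by the number $d:=\dim(U''/U)$; see Table~\ref{tab}. Recall that $U$ is \emph{quasi-reflexive} if $d<\infty$ \cite{CY}. James's space has $d=1$ \cite{James50}, whereas infinite-dimensional $L^1$- and $\rmC(K)$-spaces have $d=\infty$. For each input space with $d=\infty$, we construct a system on a Hilbert space, with bounded $B$, which satisfies the observability inequality although no non-zero state can ever be steered to zero.

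\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
input space & for every system & for some system\\\hline
$d=0$ & $\tn=\tob$ & \\
$0<d<\infty$ & $\tob\le\tn\le4(d+1)^2\tob$ & $\tob\le1$, $\tn\ge2$\\
$d=\infty$ & $\tn=0$ if and only if $\tob=0$ & $\tob\le1$, $\tn=\infty$
\end{tabular}
\medskip
\caption{Null controllability and final state observability.}\label{tab}
\end{table}

Section~\ref{sec:char} identifies what the sun-dual inequality says about the original system. The duality theorems are in Sections~\ref{sec:control} and~\ref{sec:observation}. Section~\ref{sec:examples} contains the counterexamples and two applications, one of which upgrades the result of \cite{BGST} on $L^1$ to null controllability. We close with some remarks in Section~\ref{sec:conclusion}.

\subsection*{Preliminaries}

Banach spaces are complex and duality pairings are bilinear. For sun-duals we refer to \cite{vN}. Functions on an interval are extended by zero, and $\norm{\argument}_p$ is the $L^p$-norm. Unless stated otherwise, $B$ is $\rmZ$-admissible.

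It is convenient to reverse time. For a compactly supported $u\in L^1(\bbR_+,U)$ and a compactly supported measure $\mu$ on $\bbR_+$, put
\[
  \Lambda u:=\int_0^\infty T_{-1}(s)Bu(s)\dx s,\qquad T(\mu)x:=\int_{\bbR_+}T(s)x\dx\mu(s).
\]
Then $\Phi_\tau u=\Lambda(u(\tau-\argument))$ and $T_{-1}(\mu)\Lambda u=\Lambda(\mu*u)$. Let $\calU_t$ be the closure of $\test((0,t),U)$ with respect to $\norm{\argument}_p$, and set
\[
  \calR_t:=\Lambda\,\calU_t\subseteq\Rg\Phi_t,\qquad
  K_t:=\overline{\{\Lambda u:u\in\calU_t,\ \norm u_p\le1\}}\subseteq X.
\]
These sets increase with $t$, and $\mu*\calU_t\subseteq\calU_{t+b}$ if $\mu$ is supported in $[0,b]$.

For each $h>0$ fix $0\le\rho_h\in\test((0,h))$ with integral $1$. Then $T(\rho_h)\to I$ strongly as $h\downarrow0$, and $T(\rho_h)'X'\subseteq\dom(A^\sun)$. In particular, $\dom(A^\sun)$ separates the points of $X$. For $x^\sun\in\dom(A^\sun)$,
\begin{equation}\label{eq:pairing}
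  \dual{x^\sun}{\Lambda u}=\int_0^\infty\dual{(\Psi x^\sun)(s)}{u(s)}\dx s .
\end{equation}
We also use the standard fact that the $L^q$-norm of a continuous function $[0,t]\to V'$ is its norm as a functional on $(\test((0,t),V),\norm{\argument}_p)$, for any Banach space $V$.

\begin{lemma}\label{lem:range}
Let $S\in\calL(X,X_0)$ and $G\in\calL(V,X_0)$ be operators between Banach spaces.
\begin{enumerate}[(a)]
\item If $\Rg S\subseteq\Rg G$, there is $c$ such that every $x$ admits $v$ with $Sx=Gv$ and $\norm v\le c\norm x$.
\item Suppose there is $c$ such that every $x$ admits $y$ and $v$ with $\norm{x-y}\le\frac12\norm x$, $Sy=Gv$ and $\norm v\le c\norm x$. Then $\Rg S\subseteq\Rg G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the closed graph theorem to the induced map $X\to V/\ker G$. For (b), apply the hypothesis to $x-y$, iterate, and sum the resulting series.
\end{proof}

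\section{Characterisation of sun-dual observability}\label{sec:char}

Separation from a closed convex set requires all of $X'$, whereas \eqref{eq:obs} only involves $X^\sun$. We bridge this gap by mollifying in time, which lengthens the time interval a little. The following lemma shows that the extra time can be removed if $p>1$.

\begin{lemma}\label{lem:atoms}
\begin{enumerate}[(a)]
\item If $v\in\rmC([0,\tau],U)$ and $\norm v_p\le1$, then $\Lambda v\in K_\tau$.
\item Let $p>1$ and $h_n\to0$. If $v_n\in\rmC(\bbR_+,U)$ is supported in $[0,h_n]$ and $\sup_n\norm{v_n}_p<\infty$, then $\Lambda v_n\to0$ weakly in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in\rmC([0,\tau],U)$ and $t\in\{0,\tau\}$. Let $\phi_\delta\colon[0,\tau]\to[0,1]$ equal $1$ where $\abs{s-t}\le\delta$, vanish where $\abs{s-t}\ge2\delta$, and be affine in between. The function $r\mapsto\int_0^rT_{-1}(s)Bv(t)\dx s$ is continuous with values in $X=\dom(A_{-1})$. The vector $\Lambda(\phi_\delta v(t))$ is an average of its increments over intervals of length at most $2\delta$, so it tends to $0$ in $X$ as $\delta\downarrow0$. Moreover, $\phi_\delta(v-v(t))\to0$ uniformly. Hence $\Lambda(\phi_\delta v)\to0$ in $X$.

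Cutting $v$ off at both end points now gives (a). Suppose that (b) fails. After scaling and passing to a subsequence, we have $\norm{v_n}_p\le1$ and $\abs{\dual{x'}{\Lambda v_n}}>\varepsilon>0$ for some $x'\in X'$ and all $n$. By the first paragraph, we may assume that each $v_n$ vanishes near $0$. We may then assume that the supports are disjoint subsets of $[0,1]$ and, multiplying by unimodular scalars, that $\dual{x'}{\Lambda v_n}>\varepsilon$. Testing with $v_1+\dots+v_N$ yields $N\varepsilon\le\norm{x'}\norm{\Phi_1}N^{1/p}$, which is false for large $N$.
\end{proof}

\begin{proposition}\label{prop:approx}
Let $x\in X$ and $\kappa,\tau>0$, and consider the condition
\begin{equation}\label{eq:pointwise}
  \abs{\dual{x^\sun}{x}}\le\kappa\norm{\Psi x^\sun}_{L^q([0,\tau],U')}\qquad(x^\sun\in\dom(A^\sun)).
\end{equation}
It implies that $x\in\kappa K_t$ for all $t>\tau$. If $p>1$, it is equivalent to $x\in\kappa K_\tau$.
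\end{proposition}

\begin{proof}
Put $N_t(x'):=\sup_{y\in K_t}\abs{\dual{x'}{y}}$. The set $K_t$ is closed and absolutely convex, so $x\in\kappa K_t$ if and only if $\abs{\dual{x'}{x}}\le\kappa N_t(x')$ for all $x'\in X'$. By \eqref{eq:pairing}, $N_t(x^\sun)=\norm{\Psi x^\sun}_{L^q([0,t],U')}$ for $x^\sun\in\dom(A^\sun)$. Thus $x\in\kappa K_\tau$ implies \eqref{eq:pointwise}.

Conversely, assume \eqref{eq:pointwise} and let $x'\in X'$. As $T(\rho_h)K_\tau\subseteq K_{\tau+h}$,
\[
  \abs{\dual{x'}{T(\rho_h)x}}\le\kappa N_\tau(T(\rho_h)'x')\le\kappa N_{\tau+h}(x').
\]
Hence $\abs{\dual{x'}{x}}\le\kappa\lim_{h\downarrow0}N_{\tau+h}(x')$, which proves the first claim. Now let $p>1$. For $u_h\in\test((0,\tau+h),U)$ with $\norm{u_h}_p\le1$, write
\begin{equation}\label{eq:split}
  \Lambda u_h=\Lambda(u_h|_{[0,\tau]})+T(\tau)\Lambda(u_h(\tau+\argument)|_{\bbR_+}).
\end{equation}
By Lemma~\ref{lem:atoms}, the first term lies in $K_\tau$ and the second tends weakly to $0$ as $h\downarrow0$. Therefore $N_{\tau+h}(x')\to N_\tau(x')$.
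\end{proof}

Final state observability persists when the time is increased. Applying the proposition with an observation time slightly below $\tau$, we find for each $\tau>\tob$ a constant $\kappa$ such that
\begin{equation}\label{eq:approxnull}
  T(\tau)x\in\kappa\norm xK_\tau\qquad(x\in X).
\end{equation}
If $p>1$, any constant in \eqref{eq:obs} with $\sigma=\tau$ will do.

The second consequence of an observability inequality is the existence of smooth controls with values in a dual space. We state it for a general observation operator, since it will be used for both $B'$ and $C$.

\begin{lemma}\label{lem:relaxed}
Let $(S(t))_{t\ge0}$ be a $C_0$-semigroup on a Banach space $E$ and $C\in\calL(E_1,Y)$. Suppose that $e'\in E'$ satisfies $\abs{\dual{e'}{e}}\le\kappa\norm{CS(\argument)e}_{L^q([0,\tau],Y)}$ for all $e\in E_1$. Then for each $h>0$ there is $w\in\test((0,\tau+h),Y')$ with $\norm w_p\le\kappa$ and
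\[
  \dual{e'}{S(\rho_h)e}=\int_0^\infty\dual{w(s)}{CS(s)e}\dx s\qquad(e\in E_1).
\]
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, there is a functional $\varphi$ on $\rmC([0,\tau],Y)$ with $\abs{\varphi(f)}\le\kappa\norm f_q$ and $\varphi(CS(\argument)e)=\dual{e'}{e}$. Define $\dual{w(s)}{y}:=\varphi(\rho_h(s-\argument)y)$. Then $w\in\test((0,\tau+h),Y')$, and for $f\in\rmC([0,\tau+h],Y)$,
\[
  \int_0^{\tau+h}\dual{w(s)}{f(s)}\dx s=\varphi\Big(\int_0^h\rho_h(r)f(\argument+r)\dx r\Big).
\]
The right-hand side has modulus at most $\kappa\norm f_q$, so $\norm w_p\le\kappa$. The choice $f=CS(\argument)e$ gives the asserted identity.
\end{proof}

\section{Duality results for control operators}\label{sec:control}

We begin with exact controllability. The case $\rmZ=\rmC$ of the following theorem is the implication singled out in \cite[Section~6.2]{AS}.

\begin{theorem}\label{thm:exact}
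Let $X$ and $U$ be Banach spaces, let $B\in\calL(U,X_{-1})$ be $\rmZ$-admissible, and let $\tau>0$.

If $(A,B)$ is exactly controllable in time $\tau$, then the sun-dual system is exactly observable in time $\tau$. The converse holds if $\rmZ\ne L^1$. If $\rmZ=L^1$, exact observability in time $\tau$ implies exact controllability in every time $t>\tau$.
\end{theorem}

\begin{proof}
Let $\sigma\in\{0,\tau\}$ and $\Rg T(\sigma)\subseteq\Rg\Phi_\tau$. Lemma~\ref{lem:range}(a), \eqref{eq:pairing} and H\"older's inequality give \eqref{eq:obs}. Conversely, assume \eqref{eq:obs} with $\sigma=0$. By Proposition~\ref{prop:approx}, $x\in\kappa\norm xK_t$ for all $x\in X$ and $t>\tau$, and also for $t=\tau$ if $p>1$. Lemma~\ref{lem:range}(b) yields $\calR_t=X$.
\end{proof}

For null controllability, the error left by an approximate control is not of the form $T(\tau)x$ with small $x$, and this iteration breaks down. In the next theorem, a \emph{system} consists of a $C_0$-semigroup on an arbitrary Banach space $X$ and a $\rmZ$-admissible $B\in\calL(U,X_{-1})$.

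\begin{theorem}\label{thm:null}
Fix $\rmZ$ and a Banach space $U$, and let $d=\dim(U''/U)$.
\begin{enumerate}[(a)]
\item For every system, null controllability in time $\tau$ implies final state observability in time $\tau$, so $\tob\le\tn$. If $\tob=0$, then the system is null controllable in every time.
\item The equality $\tn=\tob$ holds for every system if and only if $U$ is reflexive. If $U$ is reflexive and $\rmZ\ne L^1$, then null controllability and final state observability are equivalent in each fixed time.
\item The implication $\tob<\infty\Rightarrow\tn<\infty$ holds for every system if and only if $U$ is quasi-reflexive. In this case $\tn\le4(d+1)^2\tob$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(a) The exception made for $L^1$ in both theorems is necessary, even for $U=\bbC$; see Example~\ref{ex:delay}.

(b) The inequality \eqref{eq:obs} is the same for $\rmZ=\rmC$ and $\rmZ=L^\infty$. So if $B$ is $L^\infty$-admissible, exact controllability by bounded inputs implies exact controllability by continuous inputs in the same time. For reflexive $U$, the same holds for null controllability.

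(c) In \cite{AS}, $T(\sigma)$ is replaced more generally by an operator $F\in\calL(X_F,X)$. For $p>1$, Proposition~\ref{prop:approx} shows that $\norm{F'x^\sun}\le\kappa\norm{\Psi x^\sun}_{L^q([0,\tau],U')}$ holds on $\dom(A^\sun)$ if and only if $F$ maps the unit ball into $\kappa K_\tau$. If $U$ is reflexive and $1<p<\infty$, then $K_\tau\subseteq\Rg\Phi_\tau$ by weak compactness, so the duality holds for every $F$.
\end{remarks}

The ``only if'' parts of (b) and (c) follow from Theorem~\ref{thm:counter} below. The rest of this section proves the other assertions.

\subsection{Small times and reflexive input spaces}

For part (a) we split the time interval into infinitely many pieces, as in \cite{LR}. No bound on the growth of the observability constants is needed.

\begin{proof}[Proof of Theorem~\ref{thm:null}(a)]
The first assertion was shown in the proof of Theorem~\ref{thm:exact}. Let $\tob=0$, $t>0$ and $\varepsilon>0$. Choose $0=t_0<t_1<\dots$ converging to $t$, and let $\kappa_n$ be a constant in \eqref{eq:approxnull} for the time $\sigma_n:=t_n-t_{n-1}$. Given $x_0\in X$, choose recursively $u_n\in\calU_{\sigma_n}$ with $\norm{u_n}_p\le\kappa_n\norm{x_{n-1}}$ such that
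\[
  x_n:=T(\sigma_n)x_{n-1}-\Lambda u_n\quad\text{satisfies}\quad(1+\kappa_{n+1})\norm{x_n}\le2^{-n}\varepsilon\norm{x_0}.
\]
The series $u:=\sum_n\delta_{t-t_n}*u_n$ converges in $\calU_t$, and
\begin{equation}\label{eq:cost}
  \norm u_p\le(\kappa_1+\varepsilon)\norm{x_0}.
\end{equation}
By induction, $T(t)x_0-\Lambda\sum_{k\le n}\delta_{t-t_k}*u_k=T(t-t_n)x_n$. The right-hand side tends to $0$, so $T(t)x_0=\Lambda u$.
\end{proof}

We say that $w\in\test((0,\infty),U'')$ \emph{represents} $x\in X$ if
\[
  \dual{x^\sun}{x}=\int_0^\infty\dual{w(s)}{(\Psi x^\sun)(s)}\dx s\qquad(x^\sun\in\dom(A^\sun)).
\]
In this case $\mu*w$ represents $T(\mu)x$ for every compactly supported measure $\mu$ on $\bbR_+$. If $w$ takes values in $U$, then $x=\Lambda w$ by \eqref{eq:pairing}. Lemma~\ref{lem:relaxed}, applied to $B'$ on $X^\sun$, shows that \eqref{eq:obs} with $\sigma=\tau$ has the following consequence for all $x\in X$ and $h>0$:
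\begin{equation}\label{eq:represent}
\begin{gathered}
  T(\rho_h)T(\tau)x\text{ is represented by some }w\in\test((0,\tau+h),U'')\\
  \text{with }\norm w_p\le\kappa\norm x.
\end{gathered}
\end{equation}
For reflexive $U$ it remains to remove the mollifier. The idea is the one behind Cohen's factorisation theorem \cite{Cohen}.

\begin{lemma}\label{lem:remove}
Let $\sigma\in\{0,\tau\}$. Suppose that for all $x\in X$ and $h>0$ there is $w_h\in\test((0,\tau+h),U)$ with $\norm{w_h}_p\le\kappa\norm x$ and $\Lambda w_h=T(\rho_h)T(\sigma)x$. Then $\Rg T(\sigma)\subseteq\Rg\Phi_t$ for all $t>\tau$, and also for $t=\tau$ if $p>1$.
\end{lemma}

\begin{proof}
For $t>\tau$, use Lemma~\ref{lem:range}(b) with $y=T(\rho_h)x$ and small $h$. For $p>1$, put
\[
  y_h:=T(\rho_h)x-T(\tau-\sigma)\Lambda(w_h(\tau+\argument)|_{\bbR_+}).
\]
Then $T(\sigma)y_h=\Lambda(w_h|_{[0,\tau]})$ as in \eqref{eq:split}, and $y_h\to x$ weakly by Lemma~\ref{lem:atoms}(b). By Mazur's theorem, some convex combination $y$ of the $y_h$ satisfies $\norm{x-y}\le\frac12\norm x$. We have $T(\sigma)y=\Lambda v$ with $v\in\rmC([0,\tau],U)$ and $\norm v_p\le\kappa\norm x$, so Lemma~\ref{lem:range}(b) applies again.
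\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}(b) for reflexive $U$]
Since $U''=U$, \eqref{eq:represent} is the hypothesis of Lemma~\ref{lem:remove} with $\sigma=\tau$. As $\Rg T(t)\subseteq\Rg T(\tau)$ for $t\ge\tau$, the assertions follow.
\end{proof}

\subsection{A criterion for arbitrary input spaces}

The next result reduces null controllability of an observable system to reaching the range of one operator $T(\chi)$, at any cost. Olive \cite{Olive} uses the Hautus test to remove a finite-dimensional obstruction to null controllability. The Hautus test enters here too, but the obstruction may be infinite-dimensional.

\begin{proposition}\label{prop:criterion}
Let $\tau>\tob$, let $0\ne\chi\in L^1(\bbR_+)$ be supported in $[0,b]$, and let $\ell\ge\tau+b$. If $\Rg T(\chi)\subseteq\calR_\ell$, then $(A,B)$ is null controllable in time $\ell$.
\end{proposition}

We need a density lemma. It is a variant of a known consequence of de Branges's ordering theorem \cite{dB,AK}, and we give a direct proof. For $f\in L^1(a,b)$ and $\lambda\in\bbC$, write
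\[
  \hat f(\lambda):=\int_a^be^{\lambda s}f(s)\dx s,\qquad(V_\lambda f)(t):=\int_a^te^{\lambda(s-t)}f(s)\dx s\quad(a\le t\le b).
\]
If $\hat f(\lambda)=0$, then $g:=V_\lambda f$ vanishes at $a$ and $b$ and satisfies $g'+\lambda g=f$. Hence $\hat g(z)=\hat f(z)/(\lambda-z)$.

\begin{lemma}\label{lem:dense}
Let $\calJ$ be a linear subspace of $L^1(a,b)$ such that $V_\lambda f\in\calJ$ whenever $f\in\calJ$ and $\hat f(\lambda)=0$. If $\calJ$ contains a function $\chi$ whose support has convex hull $[a,b]$, then $\calJ$ is dense.
\end{lemma}

\begin{proof}
For an entire function $E\ne0$ of exponential type, let $\ind(E)$ be its conjugate indicator diagram, the smallest compact convex set outside which its Borel transform is holomorphic. We use three classical facts; see \cite[Chapters~I, III and~V]{Levin}.
\begin{itemize}
\item The Borel transform of $\hat f$ is $\zeta\mapsto\int f(s)(\zeta-s)^{-1}\dx s$. By Stieltjes inversion, it extends holomorphically across an open real interval only if $f=0$ a.e.\ there. So $\ind(\hat f)$ is the convex hull of the support of $f$.
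\item An entire quotient of functions of exponential type has exponential type.
\item Being bounded on the imaginary axis, $\hat\chi$ has completely regular growth. Hence $\ind(\hat\chi E)=\ind(\hat\chi)+\ind(E)$.
\end{itemize}

Let $y\in L^\infty(a,b)$ annihilate $\calJ$. Splitting the domain of integration into $\{s<t\}$ and $\{s>t\}$, we write
\[
  \hat\chi(z)\hat y(-z)=\int_a^b\!\int_a^by(t)\chi(s)e^{z(s-t)}\dx s\dx t=E_-(z)+E_+(z).
\]
Here $E_-$ and $E_+$ are the transforms of integrable functions supported in $[a-b,0]$ and $[0,b-a]$, respectively. Moreover, $E_-(z)=\int_a^by\,V_z\chi$, and therefore
\[
  E_-^{(k)}(z)=(-1)^kk!\int_a^by\,V_z^{k+1}\chi .
\]
If $\lambda$ is a zero of $\hat\chi$ of order $m$, then $V_\lambda\chi,\dots,V_\lambda^m\chi\in\calJ$ by induction. So $E_-$ vanishes at $\lambda$ to order at least $m$. It follows that $\psi_\pm:=E_\pm/\hat\chi$ are entire functions of exponential type with sum $\hat y(-\argument)$.

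If $\psi_-\ne0$, then $\ind(\psi_-)+[a,b]\subseteq[a-b,0]$, which forces $\ind(\psi_-)=\{-b\}$. Likewise, $\psi_+=0$ or $\ind(\psi_+)=\{-a\}$. Thus the Borel transform of $\hat y(-\argument)$ extends holomorphically to $\bbC\setminus\{-a,-b\}$, and $y=0$ by the first fact.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
We may assume that the support of $\chi$ has convex hull $[a,b]$ with $a\ge0$. Let $\kappa$ be as in \eqref{eq:approxnull}.

\emph{Step 1: $X\subseteq(\lambda-A_{-1})X+BU$ for every $\lambda\in\bbC$.} The operators
\[
  W(s):=\int_0^se^{\lambda(s-r)}T_{-1}(r)\dx r\in\calL(X_{-1},X)
\]
depend strongly continuously on $s$ and satisfy $T_{-1}(s)=e^{\lambda s}-(\lambda-A_{-1})W(s)$. Given $x\in X$, write $T(\tau)x=\Lambda u+r$ with $u\in\calU_\tau$, $\norm u_p\le\kappa\norm x$ and $\norm{e^{-\lambda\tau}r}\le\frac12\norm x$. Then
\[
  e^{\lambda\tau}x-r=(\lambda-A_{-1})\Big(W(\tau)x-\int_0^\tau W(s)Bu(s)\dx s\Big)+B\int_0^\tau e^{\lambda s}u(s)\dx s.
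\]
Now apply Lemma~\ref{lem:range}(b) to the inclusion $X\to X_{-1}$ and the operator $(y,v)\mapsto(\lambda-A_{-1})y+Bv$ on $X\times U$.

\emph{Step 2: $\calJ:=\{f\in L^1(a,b):\Rg T(f)\subseteq\calR_\ell\}$ is dense in $L^1(a,b)$.} Let $f\in\calJ$, $\hat f(\lambda)=0$ and $g:=V_\lambda f$. By Step~1, each $x\in X$ has the form $(\lambda-A_{-1})y+Bv$. Integration by parts gives $T(g)x=T(f)y+\Lambda(gv)$. Since $gv\in\calU_b$, this lies in $\calR_\ell$. So $g\in\calJ$, and Lemma~\ref{lem:dense} applies.

\emph{Step 3.} Let $0\ne x\in X$. Choose $h<b-a$ with $\norm{T(\rho_h)x-x}\le\frac14\norm x$. Next choose $f\in\calJ$ so close to $\delta_a*\rho_h$ that $\norm f_1\le2$ and $y:=T(f(a+\argument))x$ satisfies $\norm{x-y}\le\frac12\norm x$. By Lemma~\ref{lem:range}(a), there is $c_f$ such that every $r\in X$ admits $v\in\calU_\ell$ with $T(f)r=\Lambda v$ and $\norm v_p\le c_f\norm r$. With $f$ fixed, use \eqref{eq:approxnull} to write $T(\tau)x=\Lambda u+r$, where $u\in\calU_\tau$, $\norm u_p\le\kappa\norm x$ and $c_f\norm r\le\norm x$. Then
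\[
  T(\tau+a)y=T(f)T(\tau)x=\Lambda(f*u+v).
\]
The input $f*u+v$ lies in $\calU_\ell$ and has norm at most $(2\kappa+1)\norm x$. This constant does not depend on $f$, so Lemma~\ref{lem:range}(b) gives $\Rg T(\ell)\subseteq\Rg T(\tau+a)\subseteq\calR_\ell$.
\end{proof}

\subsection{Quasi-reflexive input spaces}

If $d<\infty$, the part of a $U''$-valued control that lies outside $U$ is described by finitely many scalar functions. Since convolution is commutative, these can be eliminated by determinants.

\begin{proof}[Proof of Theorem~\ref{thm:null}(c) for quasi-reflexive $U$]
Fix $\tau>\tob$. We construct a function $\chi$ for Proposition~\ref{prop:criterion}. Throughout, powers and determinants are formed with respect to convolution.

\emph{Step 1: reduction to finitely many states.} Let $\calW$ be the set of those $w\in\test((0,2\tau),U'')$ which represent an element of $X$, and let $Q\colon U''\to\bbC^d$ be a bounded surjection with kernel $U$. The convolution algebra $\test((0,\infty))$ has no zero divisors, because $f\mapsto\hat f$ embeds it into the entire functions. Choose $w_1,\dots,w_n\in\calW$, where $0\le n\le d$, such that $Qw_1,\dots,Qw_n$ is a basis of the span of $Q\calW$ over the field of fractions. Let $w_i$ represent $x_i$. Let $\Delta$ be a non-zero $n\times n$ minor of the matrix $(Qw_1,\dots,Qw_n)$, with $\Delta:=\delta_0$ if $n=0$.

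For $w\in\calW$, Cramer's rule gives $\Delta*Qw=\sum_ic_i*Qw_i$. Here $c_i$ is the same minor with $Qw_i$ replaced by $Qw$. Thus $\Delta$ and $c_i$ are supported in $[0,2n\tau]$, and $\norm{c_i}_1$ is bounded by a fixed multiple of $\norm w_p$. The function $u:=\Delta*w-\sum_ic_i*w_i$ takes values in $U$.

Put $m:=(2n+2)\tau$ and $\theta:=\Delta*\rho_\tau*\delta_\tau$. Then $\theta\ne0$ is supported in $[0,m]$. We apply the preceding paragraph to the function $w$ from \eqref{eq:represent} with $h=\tau$. This gives a constant $c$ such that every $x\in X$ admits a decomposition
\begin{equation}\label{eq:generators}
  T(\theta)x=\sum_{i=1}^nT(c_i)x_i+\Lambda u,\qquad\sum_{i=1}^n\norm{c_i}_1+\norm u_p\le c\norm x,
\end{equation}
with $c_i\in L^1(0,m)$ and $u\in\calU_m$. If $n=0$, then Proposition~\ref{prop:criterion} with $\chi=\theta$ gives $\tn\le3\tau$. So assume that $n\ge1$.

\emph{Step 2: approximate relations.} By H\"older's inequality and Proposition~\ref{prop:approx}, $x_i\in\norm{w_i}_pK_{3\tau}$. Hence $x_i=\Lambda u_{ij}+r_{ij}$ for $j\in\bbN$, where $\norm{r_{ij}}\le2^{-j}$ and $(u_{ij})_j$ is bounded in $\calU_{3\tau}$. Applying \eqref{eq:generators} to $r_{ij}$, we obtain
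\[
  T(\theta)x_i-\sum_{k=1}^nT(\gamma^{(j)}_{ik})x_k=\Lambda v_{ij}\qquad(1\le i\le n).
\]
Here $\gamma^{(j)}_{ik}\in L^1(0,m)$ has norm at most $c2^{-j}$, and $(v_{ij})_j$ is bounded in $\calU_{2m}$. Let $f_j:=\det(\theta I-\gamma^{(j)})$. Multiplication by the adjugate matrix gives
\[
  T(f_j)x_i=\Lambda g_{ij},\qquad\text{with }(g_{ij})_j\text{ bounded in }\calU_{(n+1)m}.
\]
Moreover, $f_j=\theta^n-\eta_j$, where $\eta_j\in L^1(0,nm)$ and $\norm{\eta_j}_1=O(2^{-j})$.

\emph{Step 3: an exact relation.} Although $f_j\to\theta^n$, the inputs $g_{ij}$ need not converge. We therefore pass to the square. Since $(\eta_j+\eta_{j+1})*(f_{j+1}-f_j)=\eta_j^2-\eta_{j+1}^2$, we have the identity
\[
  \theta^{2n}=(\theta^n+\eta_1)*f_1+\sum_{j=1}^\infty(\eta_j+\eta_{j+1})*(f_{j+1}-f_j)
\]
in $L^1$. Consequently,
\[
  T(\theta^{2n})x_i=\Lambda\Big((\theta^n+\eta_1)*g_{i1}+\sum_{j=1}^\infty(\eta_j+\eta_{j+1})*(g_{i,j+1}-g_{ij})\Big),
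\]
and this series converges absolutely in $\calU_{(2n+1)m}$. Applying $T(\theta^{2n})$ to \eqref{eq:generators} shows that $\Rg T(\theta^{2n+1})\subseteq\calR_{(2n+2)m}$. The function $\chi:=\theta^{2n+1}$ is non-zero and supported in $[0,(2n+1)m]$. Proposition~\ref{prop:criterion} now gives $\tn\le(2n+2)m\le4(d+1)^2\tau$. Finally, let $\tau\downarrow\tob$.
\end{proof}

\section{Duality results for observation operators}\label{sec:observation}

We now start from an observation operator $C\in\calL(X_1,Y)$ which is $L^q$-admissible, meaning that $x\mapsto CT(\argument)x$ extends boundedly from $X_1$ to a map $X\to L^q([0,\tau],Y)$. As in \cite[Section~4]{AS}, we assume that $C'Y'\subseteq(X^\sun)_{-1}$, so that $C'$ is a control operator for the sun-dual semigroup. In this direction, the geometry of $Y$ plays no role.

\begin{theorem}\label{thm:observation}
Let $X$ and $Y$ be Banach spaces and let $C$ be as above. Let $\rmZ=L^p$ if $q>1$ and $\rmZ=\rmC$ if $q=1$. Then $C'$ is $\rmZ$-admissible for $(T^\sun(t))_{t\ge0}$. Denote its input map by $\Phi^\sun_\tau$. For $\sigma\in\{0,\tau\}$, consider the following assertions.
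\begin{enumerate}[(i)]
\item $\Rg T^\sun(\sigma)\subseteq\Rg\Phi^\sun_\tau$.
\item There is $\kappa$ such that $\norm{T(\sigma)x}\le\kappa\norm{CT(\argument)x}_{L^q([0,\tau],Y)}$ for all $x\in X_1$.
\end{enumerate}
If $q<\infty$, they are equivalent. If $q=\infty$, then (i) implies (ii), and (ii) implies that $\Rg T^\sun(\sigma)\subseteq\Rg\Phi^\sun_t$ for all $t>\tau$.
\end{theorem}

The admissibility assertion is \cite[Theorem~4.3]{AS}, except that the zero-class hypothesis made there for $q=1$ is not needed.

\begin{proof}[Proof of Theorem~\ref{thm:observation}]
Let $\Lambda^\sun w:=\int_0^\infty(T^\sun)_{-1}(s)C'w(s)\dx s$, so that
\begin{equation}\label{eq:pairing2}
  \dual{\Lambda^\sun w}{x}=\int_0^\infty\dual{w(s)}{CT(s)x}\dx s\qquad(x\in X_1).
\end{equation}
If $w$ is a step function on $[0,\tau]$, then $\Lambda^\sun w\in\dom((A^\sun)_{-1})=X^\sun$. By \eqref{eq:pairing2} and admissibility of $C$, its norm is bounded by a fixed multiple of $\norm w_p$. Every element of $\rmZ([0,\tau],Y')$ is a $\norm{\argument}_p$-limit of step functions. Hence $C'$ is $\rmZ$-admissible.

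``(i) $\Rightarrow$ (ii)'': By Lemma~\ref{lem:range}(a) and \eqref{eq:pairing2},
\[
  \abs{\dual{x^\sun}{T(\sigma)x}}\le c\norm{x^\sun}\norm{CT(\argument)x}_{L^q([0,\tau],Y)}.
\]
It remains to recall that $X^\sun$ induces an equivalent norm on $X$ \cite[Theorem~1.3.5]{vN}.

Now assume (ii) and let $x^\sun\in X^\sun$. Apply Lemma~\ref{lem:relaxed} on $X$ with $e'=T^\sun(\sigma)x^\sun$. By \eqref{eq:pairing2}, the resulting $w$ satisfies $\Lambda^\sun w=T^\sun(\rho_h)T^\sun(\sigma)x^\sun$ and $\norm w_p\le\kappa\norm{x^\sun}$. Lemma~\ref{lem:remove}, applied to $(A^\sun,C')$, completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Failure of duality}

The next theorem completes the proof of Theorem~\ref{thm:null}. Its control operator is bounded, hence $\rmZ$-admissible for every $\rmZ$. Its state space is a Hilbert space, so $X^\sun=X'$.

\begin{theorem}\label{thm:counter}
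Let $U$ be a non-reflexive Banach space. There are a $C_0$-semigroup on a separable Hilbert space $X$ and $B\in\calL(U,X)$ with the following properties.
\begin{enumerate}[(a)]
\item $\norm{T(1)'x'}\le\int_0^1\norm{B'T(s)'x'}\dx s$ for all $x'\in X'$. In particular, $\tob\le1$ for every $\rmZ$.
\item The system is not null controllable in any time $\tau<2$, even by $L^1$ inputs.
\item If $U$ is not quasi-reflexive, no non-zero state can be steered to zero in any finite time, even by $L^1$ inputs.
\end{enumerate}
\end{theorem}

The geometry of $U$ enters through the following lemma. Its proof is a multi-index version of James's construction of triangular systems \cite{James64}.

\begin{lemma}\label{lem:james}
Let $U$ be non-reflexive. There are a separable Hilbert space $H$, operators $G\in\calL(U,H)$ and $0\ne D\in\calL(H)$, and contractions $S_j\in\calL(H,U)$ such that
\[
  \norm{GS_j-D}\to0\qquad\text{and}\qquad\Rg G\cap\Rg D=\{0\}.
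\]
If $U$ is not quasi-reflexive, then $D$ can be chosen injective.
\end{lemma}

\begin{proof}
Let $\calI=\{1\}$ if $U$ is quasi-reflexive and $\calI=\bbN$ otherwise. We construct $e_k\in U''$, $\xi_k\in U'''$, $f_{k,n}\in U'$ and $u_{k,n}\in U$ for $k\in\calI$ and $n\ge k$. At stage $n=1,2,\dots$ we make the following choices.
\begin{enumerate}[(1)]
\item If $n\in\calI$, choose $e_n$ outside the closed subspace $U+\lin\{e_k:k<n\}$ and annihilated by all $\xi_k$ and $f_{k,n'}$ chosen so far. For $n=1$ this is non-reflexivity. For $n>1$ it is possible because the constraints are finite in number and $\dim(U''/U)=\infty$. Choose $\xi_n$ vanishing on that subspace with $\xi_n(e_n)=1$.
\item For $k\in\calI$ with $k\le n$, use Helly's lemma to choose $f_{k,n}$ with $\norm{f_{k,n}}\le2\norm{\xi_k}$ which agrees with $\xi_k$ on all $e_m$ and $u_{m,j}$ chosen so far.
\item For $m\in\calI$ with $m\le n$, use Helly's lemma to choose $u_{m,n}$ with $\norm{u_{m,n}}\le2\norm{e_m}$ which agrees with $e_m$ on all $f_{k,n'}$ chosen so far.
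\end{enumerate}
By construction $\xi_k(e_m)=\delta_{km}$, and $e_m(f_{k,n})=\delta_{km}$ by (2) if $m\le n$ and by (1) if $m>n$. Therefore
\begin{equation}\label{eq:triangular}
  f_{k,n}(u_{m,j})=\begin{cases}\delta_{km},&n\le j,\\0,&n>j.\end{cases}
\end{equation}
Any weak$^*$ cluster point of the bounded sequence $(f_{k,n})_n$ vanishes on all $u_{m,j}$. We subtract one such point from this sequence. Then \eqref{eq:triangular} still holds, and $0$ is a weak$^*$ cluster point of $(f_{k,n})_n$ for each $k$.

Let $H$ be the $\ell^2$-space over the pairs $(k,n)$, and put $\omega_{k,n}:=2^{-k-n}/(1+\norm{f_{k,n}})$. Define $G$ and vectors $h_m\in H$ by
\[
  (Gu)_{k,n}:=\omega_{k,n}f_{k,n}(u),\qquad(h_m)_{k,n}:=\omega_{k,n}\delta_{km}.
\]
By \eqref{eq:triangular}, $\norm{Gu_{m,j}-h_m}\le\norm{h_m}\le1$ and $Gu_{m,j}\to h_m$ as $j\to\infty$. Let $(b_m)_{m\in\calI}$ be orthonormal in $H$, and a basis if $\calI=\bbN$. With $\varepsilon_m:=2^{-m}/(1+2\norm{e_m})$, set
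\[
  Dh:=\sum_{m\in\calI}\varepsilon_m(h\,|\,b_m)h_m,\qquad S_jh:=\sum_{m\in\calI,\,m\le j}\varepsilon_m(h\,|\,b_m)u_{m,j}.
\]
Then $\norm{S_j}\le1$, and $\norm{GS_j-D}\to0$ by dominated convergence. The $h_m$ are non-zero and orthogonal. So $D\ne0$, and $D$ is injective if $\calI=\bbN$. Finally, suppose that $Gu=Dh$. Then $f_{k,n}(u)=\varepsilon_k(h\,|\,b_k)$ does not depend on $n$. Since $0$ is a cluster point of this sequence, it vanishes, and $Gu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
On $X:=L^2((0,1),H)$, consider the transport equation
\[
  \partial_tx(t,s)+\partial_sx(t,s)=D\int_0^1x(t,r)\dx r+Gu(t),\qquad x(t,0)=0.
\]
More precisely, let $A_0$ generate the nilpotent right shift $(R(t))_{t\ge0}$ on $X$. Let $Mx:=\int_0^1x(r)\dx r$, and let $J\colon H\to X$ be the embedding as constant functions. We put $A:=A_0+JDM$ and $B:=JG$.

(a) Since $R(1)=0$, the variation of constants formula gives
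\[
  T(1)x=\int_0^1T(1-t)JDMR(t)x\dx t=\lim_{j\to\infty}\Phi_1u_j,\qquad u_j(t):=S_jMR(t)x.
\]
As $\norm{u_j}_\infty\le\norm x$, the inequality follows by testing with $x'$.

(b), (c) Let $x(\argument)$ be the mild solution for an initial state $x_0$ and a locally integrable input $u$. With $f:=DMx(\argument)+Gu$, we have
\begin{equation}\label{eq:transport}
  x(t,s)=\one_{\{s>t\}}x_0(s-t)+\int_{\max\{t-s,0\}}^tf(r)\dx r .
\end{equation}
Suppose that $x(\tau)=0$ for some $\tau\ge1$. By \eqref{eq:transport}, $f=0$ a.e.\ on $(\tau-1,\tau)$. Since $\Rg G\cap\Rg D=\{0\}$, also $DMx(\argument)=0$ there. Moreover, $x(\tau-1+t)=R(t)x(\tau-1)$ for $0\le t\le1$. Thus $\int_0^{1-t}Dx(\tau-1,s)\dx s=0$ for these $t$, that is,
\begin{equation}\label{eq:backward}
  Dx(\tau-1,s)=0\quad\text{for a.e.\ }s\in(0,1).
\end{equation}
A state steered to zero stays there if the input is extended by zero, so $\tau$ may always be increased. If $1\le\tau<2$, then \eqref{eq:transport} and \eqref{eq:backward} force $Dx_0(\argument)$ to be constant on $(0,2-\tau)$. This fails for $x_0(s)=sh$ with $Dh\ne0$, which proves (b). If $D$ is injective, then \eqref{eq:backward} says that $x(\tau-1)=0$. Taking $\tau\in\bbN$ and repeating the argument gives $x_0=0$, which proves (c).
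\end{proof}

\begin{example}[The critical time for $L^1$ inputs]\label{ex:delay}
Realise the delayed integrator $\dot c(t)=u(t-1)$ on $X=L^1(0,1)\times\bbC$ with the sum norm. With $R$ denoting the nilpotent right shift,
\[
  T(t)(f,c)=\Big(R(t)f,\ c+\int_{\max\{1-t,0\}}^1f\Big),\qquad\Lambda u=\Big(u|_{(0,1)},\ \int_1^\infty u\Big).
\]
The control operator, which acts at the left end of the delay line, is $L^1$-admissible. Identify $X'$ with the bounded measurable functions on $\bbR_+$ that are constant on $[1,\infty)$. The dual semigroup is the left translation, $X^\sun$ consists of the continuous functions in $X'$, and $\Psi x^\sun=x^\sun$. Hence $\norm{x^\sun}=\norm{\Psi x^\sun}_{L^\infty(0,1)}$. The sun-dual system is therefore exactly and final state observable in time $1$. But $T(1)(0,1)=(0,1)$ does not lie in $\Rg\Phi_1=L^1(0,1)\times\{0\}$.
\end{example}

\subsection{Parabolic equations}

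\begin{example}[Thick control sets in $L^1$]
Let $-A$ be a strongly elliptic operator with constant coefficients on $X=L^1(\bbR^n)$. Let $\omega\subseteq\bbR^n$ be \emph{thick}, meaning that its intersections with all translates of some cube have measure bounded away from zero. Let $B$ be the embedding of $U=L^1(\omega)$ into $X$. It is proved in \cite[Section~2]{BGST} that the dual system on $L^\infty(\bbR^n)$ is final state observable in every time $\tau$ and for every $q$, with an explicit constant $\kappa(\tau)$. The consequence drawn there is approximate null controllability with bounded cost.

By Theorem~\ref{thm:null}(a), the equation is null controllable in every time $t$, even by continuous $L^1(\omega)$-valued inputs. For $p>1$, the cost is at most $\kappa(\tau)+\varepsilon$ for any $\tau<t$ and $\varepsilon>0$, by \eqref{eq:cost}.
\end{example}

\begin{example}[Positive minimal times]
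Let $\lambda_n>0$ satisfy $\sum_n1/\lambda_n<\infty$. Suppose that, for some fixed $k$, the spaces $\ker(\lambda_n+A)^k$ span a dense subspace of $X$. This is typical of one-dimensional parabolic systems, also on $L^1$ and on spaces of continuous functions. For every $b>0$, the exponentials $e^{-\lambda_ns}$ are incomplete in $L^2(0,b)$ \cite{LK}. So there is $0\ne\chi\in L^2(0,b)$ with $\hat\chi(-\lambda_n)=0$ for all $n$. The $k$-fold convolution power of $\chi$ satisfies $T(\chi^k)=0$, and Proposition~\ref{prop:criterion} gives $\tn\le\tob+kb$. Hence $\tn=\tob$ for such semigroups, for every input space and every admissible control operator.
\end{example}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Smaller spaces of test functionals}

In \cite[Section~6.1]{AS}, the duality for admissibility is extended from $X^\sun$ to its closed invariant norming subspaces. No such extension holds for controllability. Take $A=0$ on the space $c$ of convergent sequences, and let $B$ be the inclusion of $c_0$. The coordinate functionals span a copy of $\ell^1$ in $c'$, which is norming and on which $B'$ is isometric. The exact observability inequality thus holds on this subspace, although only states in $c_0$ are reachable.

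\subsection{Further directions}

For $0<d<\infty$, the best constant in Theorem~\ref{thm:null}(c) lies between $2$ and $4(d+1)^2$. We do not know whether it grows with $d$. Also, the control operator in Theorem~\ref{thm:counter} is built from the geometry of $U$. For a particular equation on $L^1$ or $\rmC(K)$ with $0<\tob<\infty$, the duality may well survive. By Proposition~\ref{prop:criterion}, null controllability in some time then follows as soon as the range of a single operator $T(\chi)$ with $\chi\ne0$ lies in some $\calR_\ell$.

\end{document}
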